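\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{re}[thm]{Result}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\RE}{Re}

\title{Cyclic Hadamard Difference Sets:\\ Six of the Seven Open Cases below 10000}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golomb's conjecture on the existence of cyclic Hadamard difference sets has been verified for all group orders below $10000$ with seven exceptions.
We settle six of them, namely $4355$, $8591$, $8835$, $9135$, $9215$ and $9423$, and we do so for all abelian groups.
The proofs combine multipliers with congruences between Weil numbers and need no computer search.
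The case $3439$ remains open.
\end{abstract}

\bigskip
\noindent
{\bf 2020 Mathematics Subject Classification: 05B10, 11R18, 94A55}\\[2mm]
{\bf Keywords: difference sets, ideal autocorrelation, multipliers, Weil numbers, Jacobi sums}

\section{Introduction}
A $\boldsymbol{(v,k,\lambda)}$ \textbf{difference set} in an abelian group $G$ of order $v$ is a $k$-subset $D$ such that each non-identity element of $G$ is a quotient of two elements of $D$ in exactly $\lambda$ ways.
It is a \textbf{Paley--Hadamard difference set} if
$$(v,k,\lambda)=(4n-1,\,2n-1,\,n-1)$$
for some positive integer $n$.
When $G$ is cyclic, one speaks of a \textbf{cyclic Hadamard difference set}.
This is the same thing as a $\pm1$ sequence of period $v$ whose off-peak periodic autocorrelations all equal $-1$.
See \cite{BJL} for background.

\medskip

For $v\equiv 3 \pmod 4$, cyclic Hadamard difference sets are known to exist when $v$ is a prime, a product of twin primes, or of the form $2^m-1$.
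Golomb conjectured that there are no other values of $v$.
Song and Golomb \cite{SG} confirmed this for $v<10000$ apart from $17$ cases.
Kim and Song \cite{KS} removed four of these, and Baumert and Gordon \cite{BG} removed six more. This left
$$v=3439,\ 4355,\ 8591,\ 8835,\ 9135,\ 9215,\ 9423.$$
We know of no later work that decides any of these seven cases. We decide all but the first.

\begin{thm}\label{main}
No abelian group of order $4355$, $8591$, $8835$, $9135$, $9215$ or $9423$ contains a Paley--Hadamard difference set.
\end{thm}

Together with \cite{SG,KS,BG}, this gives the following.

\begin{cor}
Golomb's conjecture holds for every $v<10000$, except possibly for $v=3439$.
\end{cor}

We have not been able to settle $v=3439$. Remark \ref{rem3439} states a fact about one number field of degree $20$ that would suffice to exclude it.

\medskip

Multipliers confine the character values of $D$ to small number fields, and they impose congruences on the intersection numbers of $D$.
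Both effects are classical. Our use of orbit lengths and of lists of Weil numbers is close to that of Tan \cite[Sections 4.2 and 4.3]{Tan} for weighing matrices.
For $v=8835$ and $v=9135$ the relevant fields have degree $12$ and $16$. We avoid their class groups by taking a relative norm and reducing it modulo a prime divisor of $v$.
The appendix summarizes the six proofs. Statements taken from the literature are called Results.

\section{Preliminaries}
We write $C_w$ for the cyclic group of order $w$ and put $\zeta_w=e^{2\pi i/w}$.
The order of $t$ modulo $w$ is $\ord_w(t)$, and $\sigma_t$ is the automorphism of $\Q(\zeta_w)$ with $\zeta_w\mapsto\zeta_w^t$.
For a prime $p\nmid w$, the stabilizer of each prime ideal of $\Z[\zeta_w]$ above $p$ is generated by $\sigma_p$; see \cite[Chapter 13]{IR}.

A subset of a group is identified with the sum of its elements in the group ring.
For $E=\sum e_gg$ we put $E^{(t)}=\sum e_gg^t$.

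\medskip

Throughout, $D$ is a Paley--Hadamard difference set in an abelian group $G$ of order $v=4n-1$.
As $\gcd(k,v)=1$, we may translate $D$ so that the product of its elements is $1$, and we always do so.
Put $A=G-2D$. The coefficients of $A$ are $\pm1$, their sum is $1$, and
$$AA^{(-1)}=4n-G.$$
Let $H$ be a quotient of $G$ of order $w$, and let $A_H=\sum a_hh$ be the image of $A$ in $\Z[H]$. Each $a_h$ is a sum of $v/w$ signs, and
\begin{equation}\label{sums}
\sum_h a_h=1,\qquad \sum_h a_h^2=4n-\frac vw .
\end{equation}

A \textbf{Weil number} of weight $m$ is a cyclotomic integer $X$ with $X\overline X=m$.
For each non-trivial character $\chi$ of $G$, the number $\chi(A)/2=-\chi(D)$ is a Weil number of weight $n$.

For each prime $q\mid v$ we choose a character $\chi_q$ of order $q$. For square-free $w\mid v$ we put
$$\chi_w=\prod_{q\mid w}\chi_q,\qquad X_w=\chi_w(A)/2,$$
and we write $A_w$ for the image of $A$ in $\Z[G/\ker\chi_w]=\Z[C_w]$.
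The values of $\chi_q$ are congruent to $1$ modulo $1-\zeta_q$. So for a prime $q\mid v$ with $q\nmid w$,
\begin{equation}\label{cong}
\chi_{wq}(A)\equiv\chi_w(A)\quad\text{and}\quad \chi_q(A)\equiv 1 \pmod{1-\zeta_q}.
\end{equation}
If both sides of a congruence modulo $1-\zeta_q$ lie in a field in which $q$ is unramified, then the congruence holds modulo $q$.

\begin{re}[Inversion formula, {\cite[Chapter VI]{BJL}}]\label{inversion}
Let $H$ be a finite abelian group and $E=\sum e_hh\in\Z[H]$. Then $|H|e_h=\sum_\chi\chi(E)\chi(h)^{-1}$, where $\chi$ runs over the characters of $H$.
\end{re}

\begin{re}[Kronecker]\label{kronecker}
Two Weil numbers of the same weight that generate the same ideal differ by a factor which is a root of unity.
\end{re}

For a cyclotomic integer $X$, let $\M(X)$ be the mean of $|X'|^2$ over the conjugates $X'$ of $X$.
A Weil number of weight $m$ has $\M(X)=m$. The inequality of the arithmetic and geometric means gives $\M(X)\ge1$ for all $X\ne0$.

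\begin{re}[Cassels \cite{Cassels}]\label{cassels}
Let $q$ be a prime.
\begin{itemize}
\item[\rm(a)] If $q\nmid u$ and $X=\sum_{j=0}^{q-1}b_j\zeta_q^j$ with $b_j\in\Z[\zeta_u]$, then
$$(q-1)\M(X)=\sum_{i<j}\M(b_i-b_j).$$
\item[\rm(b)] If $X=\sum_{j=0}^{q-1}b_j\zeta_{q^2}^j$ with $b_j\in\Z[\zeta_q]$, then $\M(X)=\sum_j\M(b_j)$.
\end{itemize}
\end{re}

For multiplicative characters $\psi,\psi'$ of $\F_p$, put
$$g(\psi)=\sum_{x\ne0}\psi(x)\zeta_p^x,\qquad J(\psi,\psi')=\sum_{x\ne0,1}\psi(x)\psi'(1-x).$$

\begin{re}[{\cite[Chapters 1--3]{BEW}}]\label{jacobi}
Let $p\equiv1\pmod 4$ be a prime with quadratic character $\eta$. Then $g(\eta)=\sqrt p$, and the following hold.
\begin{itemize}
\item[\rm(a)] If $\psi\ne1$, then $g(\psi)g(\overline\psi)=\psi(-1)p$.
\item[\rm(b)] If $\psi,\psi',\psi\psi'\ne1$, then $g(\psi)g(\psi')=J(\psi,\psi')g(\psi\psi')$ and
$J(\psi,\psi')=\psi(-1)J(\psi,\overline{\psi\psi'})$.
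\item[\rm(c)] If $\psi^2\ne1$, then $J(\psi,\psi)=\overline\psi(4)J(\psi,\eta)$ and
$g(\psi)g(\psi\eta)=\overline\psi(4)g(\eta)g(\psi^2)$.
\item[\rm(d)] If $\psi$ has order $8$, then $J(\psi^2,\psi^2)=a+bi$ and $J(\psi,\eta)=c+d\sqrt{-2}$, where $a,b,c,d$ are integers with
$a^2+b^2=c^2+2d^2=p$ and $a\equiv c\equiv-1\pmod4$.
\end{itemize}
\end{re}

\section{Multiplier Theorems}
The next statement is a case of McFarland's multiplier theorem \cite{McF}.
We include a short proof, following the argument of \cite[Theorem 3.4]{Tan}, because we need one translate of $D$ to work for all quotients at once.

\begin{re}[McFarland]\label{mult}
Let $H$ be a quotient of $G$ of exponent $e$. Suppose that, for each prime $p\mid n$, the integer $t$ is congruent to a power of $p$ modulo $e$.
Then $A_H^{(t)}=A_H$. In particular, $\sigma_t$ fixes $\chi(A_H)$ for every character $\chi$ of $H$.
\end{re}

\begin{proof}
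Let $F=A_H^{(t)}A_H^{(-1)}+(v/|H|)H$. The trivial character takes the value $4n$ on $F$.
Since $\sigma_t$ fixes the prime ideals dividing $n$, Result \ref{kronecker} shows that every other character value of $F$ is $4n$ times a root of unity.
As $\gcd(4n,|H|)=1$, Result \ref{inversion} gives $F=4nE$ with $E\in\Z[H]$ and $EE^{(-1)}=1$.
The coefficient sum of $E$ is $1$, so $E$ is a group element $h$.
Comparing character values, we get $A_H^{(t)}=hA_H$.
The image of $D$ satisfies the same equation. Multiplying its $k$ elements together gives $h^k=1$, so $h=1$.
\end{proof}

\begin{cor}\label{primeorder}
Let $v=wq$, where $q$ is a prime not dividing $w$.
Let $f$ be a prime which does not divide $\varphi(w)$ and which divides $\ord_q(p)$ for every prime $p\mid n$.
Then $A^{(t)}=A$ for some $t$ with $t\equiv1\pmod w$ and $\ord_q(t)=f$.
\end{cor}

\begin{proof}
The group $(\Z/v\Z)^*$ has a unique subgroup of order $f$. It is trivial modulo $w$, and it lies in $\langle p\rangle$ for every prime $p\mid n$. Apply Result \ref{mult} to a generator.
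\end{proof}

\begin{lem}\label{orbit}
Let $v=wq$, where $q$ is a prime not dividing $w$, and let $H$ be the quotient of $G$ of order $w$.
Suppose that $A^{(t)}=A$, where $t\equiv1\pmod w$ and $f=\ord_q(t)$ is odd.
Then every coefficient of $A_H$ is congruent to $\pm1$ modulo $2f$.
\end{lem}

\begin{proof}
On each coset of $C_q$, the map $x\mapsto x^t$ fixes one point and permutes the others in orbits of length $f$.
So each coefficient of $A_H$ has the form $\pm1+fs$. It is odd, hence $s$ is even.
\end{proof}

Long orbits also force a small cyclotomic integer into a subfield.

\begin{lem}\label{descent}
Let $q$ be a prime not dividing $u$, let $t\equiv1\pmod u$, and let $f=\ord_q(t)$.
If $B\in\Z[\zeta_{uq}]$ is fixed by $\sigma_t$ and $\M(B)<f(q-f)/(q-1)$, then $B\in\Z[\zeta_u]$.
\end{lem}

\begin{proof}
Write $B=\sum_{j=0}^{q-1}b_j\zeta_q^j$ with $b_j\in\Z[\zeta_u]$ and $b_0=0$.
This representation is unique, so $b_{tj}=b_j$.
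Suppose $b_1,\dots,b_{q-1}$ are not all equal. Then some non-zero value occurs exactly $m$ times, where $f\le m\le q-1-f$.
Result \ref{cassels}(a) gives $(q-1)\M(B)\ge m(q-m)\ge f(q-f)$, a contradiction. Thus $B=-b_1$.
\end{proof}

\begin{lem}\label{norm}
Let $wq$ be a square-free divisor of $v$, where $q$ is a prime and $w>1$.
Let $K\subseteq\Q(\zeta_w)$ and $L\subseteq\Q(\zeta_q)$ be fields with $X_w\in K$ and $X_{wq}\in KL$. Then
$$N_{KL/K}(X_{wq})\equiv X_w^{[L:\Q]}\pmod q.$$
\end{lem}

\begin{proof}
Each automorphism of $KL/K$ extends to an automorphism of $\Q(\zeta_{wq})$ that fixes $\zeta_w$. Such an automorphism preserves the ideal $(1-\zeta_q)$.
By (\ref{cong}), each of the $[L:\Q]$ factors of the norm is therefore congruent to $X_w$ modulo $1-\zeta_q$. Finally, $q$ is unramified in $K$.
\end{proof}

\section{Results}
The proof of Theorem \ref{main} is arranged by method: orbit lengths, descent to subfields, and Jacobi sums.
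In each non-existence proof we assume that $D$ exists and derive a contradiction.

\subsection{Orbit Lengths}

\begin{thm}\label{thmorbit}
Under the assumptions of Corollary \ref{primeorder}, with $f$ odd, there is an integer $m\ge0$ such that
$$(f-1)m\le\frac{(w-1)(q-1)}{4f}\le(f+1)m.$$
\end{thm}

\begin{proof}
Let $H$ be the quotient of order $w$. By Lemma \ref{orbit}, the coefficients of $A_H$ are $a_h=\pm(2fm_h+1)$ with $m_h\in\Z$. By (\ref{sums}),
$$4f\sum_h(fm_h^2+m_h)=\sum_h(a_h^2-1)=4n-q-w=(w-1)(q-1).$$
Take $m=\sum m_h^2$ and note that $|\sum m_h|\le m$.
\end{proof}

\begin{cor}\label{c9423}
There is no abelian Paley--Hadamard difference set with $v=9423$.
\end{cor}

\begin{proof}
Here $v=27\cdot349$, $n=2^2\cdot19\cdot31$ and $348=12\cdot29$.
Modulo $349$ we have $2^{12}\equiv257$, $19^{12}\equiv289$ and $31^{12}\equiv274$. So Theorem \ref{thmorbit} applies with $f=29$.
It gives $28m\le78\le30m$, which has no integer solution.
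\end{proof}

\begin{thm}\label{t8591}
There is no abelian Paley--Hadamard difference set with $v=8591$.
\end{thm}

\begin{proof}
Here $v=11^2\cdot71$ and $n=2148=2^2\cdot3\cdot179$.
Modulo $71$, the orders of $2$, $3$ and $179$ are $35$, $35$ and $7$.
Let $H$ be the quotient of order $121$. By Corollary \ref{primeorder} and Lemma \ref{orbit},
\begin{equation}\label{mod7}\text{every coefficient of $A_H$ is congruent to $\pm1$ modulo $7$.}
\end{equation}
The integer solutions of $a^2+11b^2=2148$ are given by
\begin{equation}\label{ab}
(|a|,|b|)=(38,8)\quad\text{and}\quad(|a|,|b|)=(17,13).
\end{equation}

\noindent\textbf{Case 1:} $H=\langle h\rangle$ is cyclic.
Let $\chi(h)=\zeta_{121}$ and $X=\chi(A)/2$.
The prime $2$ is inert in $\Q(\zeta_{121})$, so it divides $X$.
As $\ord_{121}(179)=55$, there are exactly two prime ideals above $179$, generated by $(21\pm5\sqrt{-11})/2$.
Hence $X=2\gamma Z$, where $\gamma$ is one of these generators and $Z$ is a Weil number of weight $3$.

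Write $Z=\sum_{j=0}^{10}Z_j\zeta_{121}^j$ with $Z_j\in\Z[\zeta_{11}]$. Then $\sum\M(Z_j)=3$ by Result \ref{cassels}(b).
Any $Y\in\Z[\zeta_{11}]$ can be written as $\sum_{i=0}^{10}c_i\zeta_{11}^i$ with $|\sum c_i|\le5$, and
$$10\,\M(Y)=11\sum c_i^2-\Big(\sum c_i\Big)^2 .$$
The only non-zero values of the right side below $22$ are $10$ and $18$. The value $10$ occurs only when $Y$ is a root of unity.

So if more than one $Z_j$ is non-zero, then $Z$ is a sum of three terms $\pm\zeta_{121}^i$.
This gives $Z\overline Z\equiv1$ or $9$ modulo $1-\zeta_{121}$, which is false.
Thus $Z$ is a root of unity times an element of $\Z[\zeta_{11}]$.
The two prime ideals of $\Z[\zeta_{11}]$ above $3$ are generated by $(1\pm\sqrt{-11})/2$.
By Result \ref{kronecker}, we get $X=\zeta_{121}^i(a+b\sqrt{-11})$ with $a,b$ as in (\ref{ab}). Therefore
$$A_H=h^i\Big(2a+2b\sum_{j=1}^{10}\Big(\frac j{11}\Big)h^{11j}\Big)+\langle h^{11}\rangle E$$
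for some $E\in\Z[H]$.
Two coefficients of $A_H$ then differ by $4|b|\in\{32,52\}$. Both numbers are $\pm3$ modulo $7$, which contradicts (\ref{mod7}).

\medskip
\noindent\textbf{Case 2:} $H=C_{11}\times C_{11}$.
Result \ref{mult} applies with $t=3$. So $\chi(A)/2\in\Q(\sqrt{-11})$ for each non-trivial character $\chi$ of $H$.
The prime $2$ is inert in this field, hence $\chi(A)=2a+2b\sqrt{-11}$ with $a,b$ as in (\ref{ab}).
The sum of the coefficients of $A_H$ over $\ker\chi$ is the integer $(1+20a)/11$, so it is $-69$ or $31$.

Since $A_H^{(3)}=A_H$, this sum is also $a_1+5(x+x')$, where $a_1$ is the coefficient of the identity and $x,x'$ are coefficients of $A_H$.
By (\ref{mod7}), $x+x'\equiv0,\pm2\pmod7$. Two such numbers cannot differ by $20$.
So all twelve subgroups of order $11$ have the same sum $s\in\{-69,31\}$.
Adding these sums gives $12s=1+11a_1$. Thus $s\equiv1\pmod{11}$, a contradiction.
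\end{proof}

\subsection{Descent to Subfields}

\begin{thm}\label{t4355}
There is no abelian Paley--Hadamard difference set with $v=4355$.
\end{thm}

\begin{proof}
Here $v=5\cdot13\cdot67$ and $n=3^2\cdot11^2$.
Modulo $67$, the number $11$ is a primitive root and $3$ has order $22$.
By Result \ref{mult}, $\chi_{67}(A)$ is fixed by $\sigma_{-1}$, so it equals $\pm66$. The sign is negative by (\ref{cong}).
Hence $A_{67}=C_{67}-66$, whose identity coefficient is $-65$.
This means that $A$ has coefficient $-1$ at every element of the subgroup $C_{65}$.
Summing over the cosets of $C_{65}$, we can therefore write
\begin{equation}\label{cols}
\chi_{335}(A)=\sum_{j=1}^{66}b_j\zeta_{67}^j,\qquad \chi_5(A)=\sum_{j=1}^{66}b_j
\end{equation}
with $b_j\in\Z[\zeta_5]$.

The prime ideals of $\Z[\zeta_5]$ above $11$ are inert in $\Q(\zeta_{335})$, and $\Z[\zeta_5]$ is a principal ideal domain.
So the part of the ideal $(X_{335})$ above $11$ is generated by some $\gamma\in\Z[\zeta_5]$.
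The number $\gamma\overline\gamma/121$ is a totally positive unit of $\Q(\sqrt5)$, hence the square of a unit of that field. We may thus assume $\gamma\overline\gamma=121$.
Then $B=X_{335}/\gamma$ is a Weil number of weight $9$.

Corollary \ref{primeorder}, with $q=67$ and $f=11$, shows that $B$ is fixed by some $\sigma_t$ with $t\equiv1\pmod5$ and $\ord_{67}(t)=11$.
As $9<11\cdot56/66$, Lemma \ref{descent} gives $B\in\Z[\zeta_5]$.
So $\chi_{335}(A)\in\Z[\zeta_5]$, and every $b_j$ in (\ref{cols}) equals $-\chi_{335}(A)$.
It follows that $\chi_5(A)=-66\chi_{335}(A)$. This is impossible, since both character values have absolute value $66$.
\end{proof}

In the next two proofs, Lemma \ref{norm} forces the ideal of a relative norm to be as unbalanced as possible. That determines the relevant part of the ideal of the character value itself.

\begin{thm}\label{t8835}
There is no abelian Paley--Hadamard difference set with $v=8835$.
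\end{thm}

\begin{proof}
Here $v=3\cdot5\cdot19\cdot31$ and $n=47^2$. By Result \ref{mult}, every $X_w$ is fixed by $\sigma_{47}$.
Put $U_w=X_w/47$ for $w>1$. All congruences below are taken with $94$ inverted. By (\ref{cong}),
\begin{equation}\label{signs}
\begin{gathered}
U_3\equiv1\pmod{1-\zeta_3},\qquad U_{19}\equiv-1\pmod{1-\zeta_{19}},\\
U_{31}\equiv1\pmod{1-\zeta_{31}}.
\end{gathered}
\end{equation}
The orders of $47$ modulo $3$, $19$ and $31$ are $2$, $9$ and $5$.
Let $K=\Q(\sqrt{-19})$, and let $L$ be the subfield of $\Q(\zeta_{31})$ of degree $6$, which is imaginary. Then
$$U_3=1,\qquad U_{19},U_{57}\in K,\qquad U_{31}\in L,\qquad U_{589}\in KL.$$
Let $\alpha=(13+\sqrt{-19})/2$, so that $\alpha\overline\alpha=47$, and put
$$\rho=\frac{\alpha}{\overline\alpha}=\frac{75+13\sqrt{-19}}{94}.$$
The Weil numbers of weight $47^2$ in $K$ are $\pm47\rho^e$ with $e\in\{0,\pm1\}$.
Since $\rho\equiv1\pmod{\sqrt{-19}}$, the congruences (\ref{cong}) and (\ref{signs}) give $U_{19}=-\rho^e$ and $U_{57}=\rho^{e'}$ with $e,e'\in\{0,\pm1\}$.

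Moreover, $U_{57}\equiv U_{19}\pmod3$, while $\rho\equiv\sqrt{-19}\pmod3$ has order $4$.
So $|e-e'|=2$ and $e=\pm1$. Changing the choice of $\sqrt{-19}$ if necessary, we assume $U_{19}=-\rho$.

\medskip

Write $U=U_{589}$ and $N=N_{KL/K}(U)$. The prime $47$ splits completely in $KL$.
At each of the six prime ideals above $\alpha$, the valuation of $U$ is $0$ or $\pm1$. Let $j$ be the sum of these valuations.
Then $N=\pm\rho^j$. By (\ref{cong}),
$$N\equiv N_{L/\Q}(U_{31})=1\pmod{1-\zeta_{19}},$$
so the sign is positive. Lemma \ref{norm} now gives $\rho^j\equiv\rho^6\pmod{31}$. Modulo $31$ we have
$$\rho\equiv13+13\sqrt{-19},\quad \rho^2\equiv-4-3\sqrt{-19},\quad \rho^4\equiv-7\sqrt{-19},\quad \rho^8\equiv-1.$$
Hence $j\equiv6\pmod{16}$, and $|j|\le6$ forces $j=6$.
Thus $U$ and $\rho$ generate the same fractional ideal. The only roots of unity in $KL$ are $\pm1$, so $U=\pm\rho$.
From $U\equiv U_{19}\pmod{1-\zeta_{31}}$ we get $U=-\rho$.

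\medskip

Reducing $U$ modulo $1-\zeta_{19}$ gives $U_{31}\equiv-1\pmod{19}$. So $19$ divides $X_{31}+47$. As
$$|X_{31}+47|^2=47\,(94+X_{31}+\overline{X_{31}}),$$
the number $(94+X_{31}+\overline{X_{31}})/19^2$ is an algebraic integer. Its conjugates lie in $[0,188/361]$, so it is zero.
Hence $U_{31}=-1$, contradicting (\ref{signs}).
\end{proof}

\begin{thm}\label{t9135}
There is no abelian Paley--Hadamard difference set with $v=9135$.
\end{thm}

\begin{proof}
Here $v=3^2\cdot5\cdot7\cdot29$ and $n=2^2\cdot571$.
Since $16\cdot571\equiv1\pmod v$, Result \ref{mult} gives $A^{(16)}=A$.
We have $16\equiv1\pmod5$ and $\ord_{29}(16)=7$.
So $X_{145}\in KL$, where $K=\Q(\zeta_5)$ and $L$ is the quartic subfield of $\Q(\zeta_{29})$.

The element
$$\gamma_0=-9+14\zeta_5+6\zeta_5^2-12\zeta_5^3$$
is a Weil number of weight $571$. Let $\gamma_a$ be its image under $\sigma_2^a$ for $a=0,1,2,3$.
In $K$, the prime $2$ is inert, and $\sigma_2$ permutes the four prime ideals above $571$ cyclically.
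The ideals $(\gamma_a)$ are the four products containing one prime ideal from each complex conjugate pair.
By Result \ref{kronecker}, every Weil number of weight $n^m$ in $K$ is therefore a root of unity times
$2^m\prod_a\gamma_a^{m_a}$, with $m_a\ge0$ and $\sum m_a=m$.

Replacing $\chi_5$ by a power, we may assume that $X_5$ is a root of unity times $2\gamma_0$.
Choose exponents $m_a$ as above for $N_{KL/K}(X_{145})$, so that $\sum m_a=4$. Put
$$r=m_0-m_2-4,\qquad s=m_1-m_3.$$
We have $16\gamma_0\gamma_2=16\gamma_1\gamma_3\equiv1\pmod{29}$. So Lemma \ref{norm} yields
\begin{equation}\label{rs}
(4\gamma_0)^r(4\gamma_1)^s\equiv\pm\zeta_5^c\pmod{29}
\end{equation}
for some integer $c$.

Let $\xi\in\F_{29^2}$ satisfy $\xi^2=5\xi-1$. It is a primitive fifth root of unity.
The homomorphism $\zeta_5\mapsto\xi$ sends $4\gamma_0$ to $6+10\xi$ and $4\gamma_1$ to $\xi^2$.
One computes $(6+10\xi)^3=\xi^2$, while $\xi^{-1}=5-\xi$. So $6+10\xi=\xi^{-1}\omega$ with $\omega$ of order $3$.
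Applying this homomorphism to (\ref{rs}) and to its image under $\sigma_2$, we obtain
$$\xi^{2s-r}\omega^r=\pm\xi^c,\qquad \xi^{2r+s}\omega^{-s}=\pm\xi^{2c}.$$
Hence $3\mid r$, $3\mid s$ and $4r\equiv3s\pmod5$.
Since $|r+4|+|s|\le4$, divisibility by $3$ leaves the pairs $(0,0)$, $(-3,0)$, $(-3,\pm3)$ and $(-6,0)$.
Only $(0,0)$ satisfies the congruence modulo $5$. Thus $m_0=4$.

\medskip

It follows that $X_{145}$ is coprime to $\gamma_2=\overline{\gamma_0}$, and hence divisible by $\gamma_0$.
The quotient is a Weil number of weight $4$ fixed by $\sigma_{16}$.
As $4<7\cdot22/28$, it lies in $\Z[\zeta_5]$ by Lemma \ref{descent}. So it is twice a root of unity.
Then $X_{145}/X_5$ is a root of unity in $K$ which is congruent to $1$ modulo $29$. Therefore $X_{145}=X_5$, and (\ref{cong}) gives
$$\chi_{29}(A)\equiv1\pmod5.$$
Also $\chi_{29}(A)\equiv0\pmod4$, because $2$ is inert in $\Q(\zeta_{29})$.

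Let $a_0,\dots,a_{28}$ be the coefficients of $A_{29}$, with $a_0$ that of the identity.
Their sum is $1$, so the last two congruences imply
$$a_0\equiv1\pmod{20},\qquad a_1\equiv\dots\equiv a_{28}\equiv0\pmod5.$$
From $A_{29}^{(16)}=A_{29}$ we also get $a_0\equiv1\pmod7$.
By (\ref{sums}), $\sum a_j^2=8821<139^2$, so $a_0=1$.
Then $a_1^2+\dots+a_{28}^2=8820$. This is not divisible by $25$, a contradiction.
\end{proof}

\subsection{Jacobi Sums}

\begin{thm}\label{t9215}
There is no abelian Paley--Hadamard difference set with $v=9215$.
\end{thm}

\begin{proof}
Here $v=5\cdot19\cdot97$ and $n=2^8\cdot3^2$. The orders of $2$ modulo $5$, $19$ and $97$ are $4$, $18$ and $48$.
Hence $\ord_v(2)=144$ and $2^{72}\equiv96\pmod v$, that is, $3\equiv2^{67}\pmod v$.
So $2$ and $3$ generate the same group modulo $v$, and $A^{(2)}=A$ by Result \ref{mult}.

\medskip
\noindent\textbf{Step 1: the coefficients of $A_{485}$.}
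Denote them by $a(r,s)$ with $r\in\F_5$ and $s\in\F_{97}$, so that $\chi_{485}(A)=\sum a(r,s)\zeta_5^r\zeta_{97}^s$.
Lemma \ref{orbit}, with $q=19$, $t=2^{48}$ and $f=3$, shows that
\begin{equation}\label{mod6}
a(r,s)\equiv\pm1\pmod6.
\end{equation}
The numbers $\chi_5(A)$ and $\chi_{97}(A)$ are real, since $-1$ is a power of $2$ modulo $5$ and modulo $97$. So (\ref{cong}) gives $\chi_5(A)=96$ and $\chi_{97}(A)=-96$.
Thus $A_{97}=C_{97}-96$, which means that
$$a(r,0)=-19\ \text{ for all } r,\qquad \sum_ra(r,s)=1\ \text{ for } s\ne0.$$

Write $\zeta=\zeta_8$ and $\sqrt{-2}=\zeta+\zeta^3$. Let $\psi$ be a character of $\F_{97}^*$ of order $8$, and let $\eta=\psi^4$.
Replacing $\psi$ by an odd power changes the signs of $b$ and $d$ in Result \ref{jacobi}(d) independently. So we may assume
$$\kappa:=J(\psi^2,\psi^2)=-9+4i,\qquad \mu:=J(\psi,\eta)=-5+6\sqrt{-2}.$$
Note that $\psi(-1)=1$ and $\psi(2)=\pm i$.
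Let $\theta$ be the quartic character of $\F_5^*$ with $\theta(2)\psi(2)=1$. Then $\pi:=J(\theta,\theta)=-1\pm2i$; the sign will not matter.

The kernel of $\theta\psi$ on $\F_5^*\times\F_{97}^*$ is generated by $(2,2)$. So there are integers $y_c$, indexed by $c\in\Z/8\Z$, with
$$a(r,s)=y_c\quad\text{whenever}\quad rs\text{ has both factors non-zero and }\theta(r)\psi(s)=\zeta^{-c}.$$
Replacing $D$ by $D^{(t)}$ with $\gcd(t,v)=1$ shifts the sequence $(y_c)$ cyclically, and every shift arises in this way.

For fixed $s\ne0$, the four values $r\ne0$ give the four indices $c$ with $(-1)^c=\eta(s)$.
For fixed $r\ne0$, each index occurs twelve times.
It follows that $\chi_5(A)=96-60\sum y_c$, so $\sum y_c=0$.
With $\delta=y_0+y_2+y_4+y_6$, we then have $a(0,s)=1-\eta(s)\delta$ for $s\ne0$.
By (\ref{mod6}), $6$ divides $\delta$. By (\ref{sums}), $\sum y_c^2=152-2\delta^2$. Hence $\delta\in\{0,\pm6\}$.

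For $0\le c\le3$, put $e_c=(y_c+y_{c+4})/2$ and $d_c=(y_c-y_{c+4})/2$. By (\ref{mod6}),
\begin{equation}\label{ed}
\text{exactly one of $e_c,d_c$ is even, and exactly one is divisible by $3$.}
\end{equation}
Define
\begin{gather*}
z=z_1+iz_2=(e_0-e_2)+i(e_1-e_3),\qquad \alpha=d_0+id_2,\qquad \beta=d_1+id_3,\\
P=|\alpha|^2-|\beta|^2,\qquad Q=\RE\big((1-i)\overline\alpha\beta\big).
\end{gather*}
Since $e_0+e_2=\delta/2=-(e_1+e_3)$, the formula for $\sum y_c^2$ becomes
\begin{equation}\label{E0}
|\alpha|^2+|\beta|^2+\tfrac12|z|^2=76-\tfrac54\delta^2.
\end{equation}

\medskip
\noindent\textbf{Step 2: two equations.}
Put $Y_l=\sum_cy_c\zeta^{lc}$ and $G_l=g(\theta^l)g(\psi^l)$.
Expanding $y_c$ in powers of $\theta\psi$, we get $\chi_{485}(A)=\sum_{l=0}^7R_l$, where
$$R_0=-1,\qquad R_4=-\tfrac54\delta\sqrt{97},\qquad R_l=\tfrac18Y_lG_l\quad(l\ne0,4).$$
The automorphism that fixes $\zeta$ and sends $\zeta_{485}$ to $\zeta_{485}^t$ multiplies $R_l$ by $(\theta\psi)(t)^{-l}$.
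Taking $t=-1$, we find
$$9216=|\chi_{485}(A)|^2=\sum_{l,l'}(-1)^lR_lR_{l'}.$$
The left side is fixed by all these automorphisms. So the terms with $l+l'$ in any given non-zero class modulo $8$ add up to zero. The classes $4$ and $2$ give
\begin{equation}\label{RR}
\begin{aligned}
2R_0R_4+R_2^2+R_6^2&=2R_1R_3+2R_5R_7,\\
2R_0R_2+2R_4R_6&=R_1^2+R_5^2+2R_3R_7.
\end{aligned}
\end{equation}
By Result \ref{jacobi}, using $\theta(-1)=\psi(4)=-1$,
\begin{align*}
G_2^2&=5\sqrt{97}\,\kappa,& G_1G_3&=-5\sqrt{97}\,\mu,& G_1^2&=-\pi\mu G_2,& \sqrt{97}\,G_6&=\overline\kappa G_2,\\
G_6^2&=5\sqrt{97}\,\overline\kappa,& G_5G_7&=-5\sqrt{97}\,\overline\mu,& G_5^2&=-\pi\overline\mu G_2,& G_3G_7&=-\overline\pi\,\overline\kappa G_2.
\end{align*}
Furthermore, $Y_{8-l}=\overline{Y_l}$ and
$$Y_2=2z,\quad Y_1=2(\alpha+\zeta\beta),\quad Y_5=2(\alpha-\zeta\beta),\quad Y_1Y_3=4(P+Q\sqrt{-2}).$$
Substituting into (\ref{RR}), we obtain
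\begin{gather}
4\delta=9(z_1^2-z_2^2)+8z_1z_2+10P+24Q,\label{E4}\\
4z+5\delta\,\overline\kappa\,\overline z=\pi S+\overline\pi\,\overline\kappa\,T,\label{E2}
\end{gather}
where
$$S=-5(\alpha^2+i\beta^2)+12(i-1)\alpha\beta,\qquad T=\overline\alpha^{\,2}+i\overline\beta^{\,2}.$$

\medskip
\noindent\textbf{Step 3: reduction to $\delta=0$.}
Modulo $3$ we have $z_1\equiv-e_0\equiv e_2$. So (\ref{ed}) gives $|\alpha|^2\equiv z_1^2-1$, and likewise $|\beta|^2\equiv z_2^2-1$.
Then (\ref{E4}) becomes $z_1^2-z_1z_2-z_2^2\equiv0\pmod3$, which forces $3\mid z_1$ and $3\mid z_2$.
Hence all $e_c$ are divisible by $3$, and no $d_c$ is.

Suppose $\delta=\pm6$. Then $z_1$ and $z_2$ are odd, and (\ref{E0}) gives $|z|^2=18$ and $|\alpha|^2+|\beta|^2=22$.
The left side of (\ref{E2}) has absolute value at least $\sqrt{18}\,(30\sqrt{97}-4)>1230$.
The right side has absolute value at most $\sqrt5\,(110+132\sqrt2+22\sqrt{97})<1150$.
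This contradiction shows $\delta=0$.

\medskip
\noindent\textbf{Step 4: the case $\delta=0$.}
Now $z=2e_0+2ie_1$, and (\ref{E0}) and (\ref{E4}) read
$$|\alpha|^2+|\beta|^2=76-2e_0^2-2e_1^2,\qquad 18(e_0^2-e_1^2)+16e_0e_1+5P+12Q=0.$$
By (\ref{ed}) and Step 3, $|\alpha|^2\in\{2,26,50,74\}$ if $e_0$ is even, and $|\alpha|^2\in\{8,20,32,68\}$ if $e_0$ is odd.
The same holds for $|\beta|^2$ and $e_1$.
After a shift by one place if necessary, we may assume $|e_0|\ge|e_1|$. The possibilities are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(|e_0|,|e_1|)$ & $(|\alpha|^2,|\beta|^2)$ & $Q$ & $2|\alpha\beta|^2-Q^2$\\ \hline
$(0,0)$ & $(2,74)$, $(74,2)$ & $\pm30$ & negative\\
$(0,0)$ & $(26,50)$, $(50,26)$ & $\pm10$ & $2500$\\
$(3,0)$ & $(8,50)$ & $4$ & $784$\\
$(3,0)$ & $(32,26)$ & $-16$ & $1408$\\
$(3,3)$ & $(20,20)$ & $\pm12$ & $656$\\
$(3,3)$ & $(8,32)$, $(32,8)$ & $\pm2$, $\pm22$ & $508$, $28$\\
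$(6,0)$ & $(2,2)$ & $-54$ & negative\\ \hline
\end{tabular}
\end{center}
The last column is the square of the imaginary part of $(1-i)\overline\alpha\beta$, so it must be a perfect square. Only the second and third rows remain.

In the second row $z=0$, so (\ref{E2}) shows that the Gaussian prime $\pi$ divides $T$.
But $|T|^2=Y_1Y_3Y_5Y_7/16=P^2+2Q^2=776$ is not divisible by $5$.

In the third row, the left side of (\ref{E2}) is $\pm24$.
A shift by two places multiplies $\alpha$ and $\beta$ by $i$, so we may assume $\alpha=2+2i$.
Then $Q=4$ and $|\beta|^2=50$ give $\beta=\pm7+i$. For the two possible values of $\pi$, the right side of (\ref{E2}) is as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\beta$ & $S$ & $\overline\kappa T$ & $\pi S+\overline\pi\,\overline\kappa\,T$\\ \hline
$7+i$ & $-266-328i$ & $34-416i$ & $56+144i$ or $408+1344i$\\
$-7+i$ & $266-328i$ & $286-304i$ & $-504+592i$ or $-600+672i$\\ \hline
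\end{tabular}
\end{center}
None of these values is $\pm24$. This contradiction completes the proof.
\end{proof}

Corollary \ref{c9423} and Theorems \ref{t8591}--\ref{t9215} together prove Theorem \ref{main}.

\begin{remark}\label{rem3439}
For $v=3439=19\cdot181$ we have $n=2^2\cdot5\cdot43$. Modulo $181$, the orders of $5$ and $43$ are $15$ and $9$, and $2^{90}\equiv-1$.
Complex conjugation thus fixes the prime ideals above $2$, so $X_{181}=2Y$ for a Weil number $Y$ of weight $215$.

As in the proof of Result \ref{mult},
$$A_{181}^{(43)}A_{181}^{(-1)}+19C_{181}=688E$$
for some $E\in\Z[C_{181}]$ with $EE^{(-1)}=25$ and coefficient sum $5$.
The same argument applied to $E$ shows that $E^{(5)}$ is a translate of $E$. Since $\gcd(4,181)=1$, some translate of $E$ is fixed by $h\mapsto h^5$.
Its sum of squared coefficients has the form $e^2+15m=25$ with $m\ge0$, which forces $m=0$.
So $E$ is $5$ times a group element, and it follows as before that $A_{181}^{(43)}=A_{181}$.

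Hence $Y$ lies in the subfield of $\Q(\zeta_{181})$ of degree $20$.
The last case below $10000$ would be excluded if this field contained no Weil number of weight $215$. We have not determined whether it does.
\end{remark}

\appendix
\section{Updated List of Open Cases}
The table shows the status of the seven cases left open in \cite{BG}. The letter N means that no abelian group of order $v$ contains a Paley--Hadamard difference set. The fourth column gives the orders of the largest quotients used in the proof.

\begin{center}
\begin{tabular}{|l|l|c|c|l|}
\hline
$v$ & $n$ & Status & Quotients & Reference\\ \hline
$3439=19\cdot181$ & $2^2\cdot5\cdot43$ & open & & Remark \ref{rem3439}\\
$4355=5\cdot13\cdot67$ & $3^2\cdot11^2$ & N & $335$ & Theorem \ref{t4355}\\
$8591=11^2\cdot71$ & $2^2\cdot3\cdot179$ & N & $121$ & Theorem \ref{t8591}\\
$8835=3\cdot5\cdot19\cdot31$ & $47^2$ & N & $57$, $589$ & Theorem \ref{t8835}\\
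$9135=3^2\cdot5\cdot7\cdot29$ & $2^2\cdot571$ & N & $145$ & Theorem \ref{t9135}\\
$9215=5\cdot19\cdot97$ & $2^8\cdot3^2$ & N & $485$ & Theorem \ref{t9215}\\
$9423=3^3\cdot349$ & $2^2\cdot19\cdot31$ & N & $27$ & Corollary \ref{c9423}\\ \hline
\end{tabular}
\end{center}

\end{document}
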